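\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Simpler Semi-streaming Matchings via Vertex Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof that a $(1+\eps)$-approximate maximum matching in a general graph can be found deterministically with $O(\eps^{-2})$ passes and $O(n\eps^{-2})$ words of space. This implies the $O(\eps^{-6})$-pass theorem of [Mitrovi\'c, Mukherjee, Sankowski, and Sheu, ICALP'25], and it matches the pass complexity recently obtained with convex optimization by [Terao, 2026] and [Chen, 2026].

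The algorithm keeps a set of edges and one integer counter per vertex, and it changes counters only by $\pm1$. The analysis counts the edges of one multigraph in two ways. The only outside result it uses is the Tutte--Berge formula.
\end{abstract}

\section{Introduction}

A matching in a graph $G=(V,E)$ is a set of pairwise disjoint edges. It is a \emph{$(1+\eps)$-approximate maximum matching} if no matching of $G$ is more than $1+\eps$ times larger. In the semi-streaming model~\cite{FKMSZ05}, an algorithm reads the edges in sequential passes, and its memory is nearly linear in the number $n$ of vertices. We are interested in algorithms whose number of passes depends on $\eps$ alone.

For bipartite graphs, the short auction algorithm of Assadi, Liu, and Tarjan~\cite{ALT21} takes $O(1/\eps^2)$ passes. General graphs have required much more work. The first bound, due to McGregor~\cite{McG05}, was exponential in $1/\eps$, and the first polynomial bound was $O(1/\eps^{19})$, due to Fischer, Mitrovi\'c, and Uitto~\cite{FMU22}. Mitrovi\'c, Mukherjee, Sankowski, and Sheu~\cite{MMSS25} lowered it to $O(1/\eps^6)$, and Izumi, Kitamura, and Yamaguchi~\cite{IKY25} to $O(1/\eps^4)$. All of these algorithms search for augmenting paths. Recently, Terao~\cite{Ter26} and Chen~\cite{Che26} reached $O(1/\eps^2)$ passes by approximately solving regularized convex programs. This leaves a question about the proofs themselves:
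\begin{center}
\emph{Is there a $\poly(1/\eps)$-pass algorithm for general graphs \\ whose analysis is elementary counting?}
\end{center}

\subsection{Our contribution}

We show that there is.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ and every $n$-vertex graph $G$, the deterministic Algorithm~\ref{alg:main} returns a $(1+\eps)$-approximate maximum matching of $G$. It makes $\lceil 4/\eps\rceil^2$ passes and uses $O(n/\eps^2)$ words of space.
\end{theorem}

In particular, $O(1/\eps^6)$ passes and $O(n/\eps^6)$ words suffice, which is the main theorem of~\cite{MMSS25}. (For $\eps>1$, run the algorithm with $\eps=1$.) The bounds in Theorem~\ref{thm:main} are already known, as Table~\ref{table:results} shows. Our contribution is the algorithm, which has eight lines, and its proof, which consists of three short counting lemmas.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
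\begin{tabular}{|c|c|c|l|}
\hline
Reference & Passes & Words & Method \\ \hline
\cite{FMU22} & $O(1/\eps^{19})$ & $n\cdot\poly(1/\eps)$ & parallel search for augmenting paths \\ \hline
\cite{MMSS25} & $O(1/\eps^{6})$ & $O(n/\eps^6)$ & alternating trees and blossoms \\ \hline
\cite{IKY25} & $O(1/\eps^{4})$ & $O(n)$ & structure of shortest alternating paths \\ \hline
\cite{Ter26} & $O(1/\eps^{2})$ & $O(n/\eps^2)$ & convex minimization over budgeted prices \\ \hline
\cite{Che26} & $O(1/\eps^{2})$ & $O(\mu(G)/\eps^2)$ & entropy regularization and cut partitions \\ \hline\hline
\textbf{this work} & $O(1/\eps^{2})$ & $O(\mu(G)/\eps^2)$ & integer counters and double counting \\ \hline
\end{tabular}
\caption{Deterministic $\poly(1/\eps)$-pass algorithms for general graphs. Here $\mu(G)\le n/2$ is the maximum matching size. The last space bound is explained in Remark~\ref{rem:space}.}
\label{table:results}
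\end{table}

\subsection{Related work}\label{sec:related}

The closest earlier work is Terao's~\cite{Ter26}, which gives the simplest previous proof that we know of. Chen's framework~\cite{Che26} is also close, and it extends to weighted and dynamic matching, which we do not treat. Section~\ref{sec:comparison} describes what our proof shares with these two.

Several of our ingredients are older. Storing an edge when the loads of its endpoints sum to less than a threshold is the insertion rule of the edge-degree constrained subgraphs of Bernstein and Stein~\cite{BS15}, which Bernstein~\cite{Ber20} applied to streams. Those subgraphs are also analyzed with a quadratic potential. Paz and Schwartzman~\cite{PS17} raise values at both endpoints of each stored edge while the stream is being read. Lowering the price of an unused vertex is the usual subgradient step for a Lagrangian relaxation of the degree constraints. The principle that only odd sets of size $O(1/\eps)$ matter for a $(1+\eps)$-approximation is folklore; see, e.g., \cite{AG11}. Finally, Assadi's $O(\log(n)/\eps)$-pass algorithm~\cite{Ass24} also handles odd cycles by solving matching problems offline on stored edges.

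\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} gives intuition. The algorithm is in Section~\ref{sec:alg}. Section~\ref{sec:correctness} proves the three lemmas, and Section~\ref{sec:complexity} derives Theorem~\ref{thm:main} from them.

\section{Preliminaries}\label{sec:prelim}

The input $G=(V,E)$ is a simple undirected graph. We identify a set $H\subseteq E$ with the graph $(V,H)$ and write $\mu(H)$ for the size of its largest matching. For a matching $M$, let $V(M)$ be the set of vertices it covers. For $y\in\mathbb{Z}^V$ and $S\subseteq V$, let $y(S)=\sum_{v\in S}y_v$.

\subsection{The Tutte--Berge formula}

\begin{theorem}[Tutte and Berge; see {\cite[Theorem~24.1]{Sch03}}]\label{thm:tb}
Every graph $H$ has a set $U$ of vertices such that
\[
\mu(H)=|U|+\sum_{C}\lfloor |C|/2\rfloor ,
\]
where $C$ ranges over the vertex sets of the connected components of $H-U$.
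\end{theorem}

\subsection{Semi-streaming model}

A \emph{pass} presents every edge of $G$ once. The order is adversarial and may change from pass to pass. Space is measured in words of $\Theta(\log n)$ bits, and it includes the working memory used between passes. A $(1+1/n)$-approximate maximum matching is a maximum matching, so we may assume $\eps\ge 1/n$. Every number in our algorithm then fits in $O(1)$ words.

\section{Overview of Our Approach}\label{sec:overview}

\subsection{Counters and a multigraph}

Let $k\approx 4/\eps$. The algorithm grows a set $H$ of stored edges, and a counter $y_v$ measures how congested the vertex $v$ is. Give the edge $uv$ the weight $k-y_u-y_v$. During a pass, we store each new edge that has positive weight on arrival, and we raise the counters of its endpoints. When the pass ends, no edge outside $H$ has positive weight. So a maximum weight matching $M_t$ of $H$, which we can compute offline, has maximum weight \emph{in all of $G$}. We lower the counters of the vertices that $M_t$ misses, and we repeat this $k^2$ times.

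The analysis looks at the multigraph $K=H+M_1+\dots+M_{k^2}$. If $M_t$ is small, then the vertices it misses have a large total count, and such counts can only be built up by storing edges. This shows that $K$ has at least about $k^2\mu(G)$ edges. On the other hand, a vertex makes room for a further stored edge only when some $M_t$ misses it. So all degrees in $K$ are at most about $k^2$.

In a bipartite graph, these two facts and K\H{o}nig's theorem would finish the proof. In a general multigraph, the obstacle is a small odd set with many parallel edges, such as a triangle with $k^2/2$ copies of each side. This obstacle does not arise in $K$. Each $M_t$ is a matching, so it respects every odd set. The remaining edges form a \emph{simple} graph, so they contribute little to a small set.

\subsection{Comparison with \cite{MMSS25}, \cite{Ter26}, and \cite{Che26}}\label{sec:comparison}

The algorithm of~\cite{MMSS25} maintains a labeled alternating tree with nested blossoms for each free vertex, and it coordinates these trees across scales and phases. We use none of its data structures or lemmas.

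Terao~\cite{Ter26} also grows a stored subgraph using vertex prices, weights of the form $1-y_u-y_v$, and a quadratic potential. Up to scaling, the objective that defines our $M_t$ is the one that defines Terao's budget, and our inequality~\eqref{eq:deficit} has a counterpart there. The split of the Tutte--Berge components into small and large ones appears there too. The difference lies in how prices are obtained. Given a guess for $\mu(G)$, Terao's algorithm approximately minimizes, before each pass, a strongly convex function subject to one constraint for every matching of $H$. The proof then needs a stability bound for the minimizer, a one-pass weighted matching algorithm, a discretization argument to find the prices in small space, and a binary search over the guess. Our counters make all of these steps unnecessary.

Chen~\cite{Che26} also computes a near-optimal weighted matching on a sparse subgraph and treats the remaining edges coarsely. That algorithm runs a first-order method on an entropy-regularized objective, and it stays inside the matching polytope by means of a partition derived from minimum cuts. Our algorithm maintains no fractional matching, and odd sets appear only once, in the proof of Lemma~\ref{lem:few}.

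\section{Algorithm}\label{sec:alg}

Each iteration of the outer loop of Algorithm~\ref{alg:main} is called a \emph{round}, and it makes one pass. Lines~\ref{line:match}, \ref{line:lower}, and~\ref{line:return} do not read the stream. Ties are broken by any fixed rule, and $M_t$ may be empty. The counters are nonnegative integers at all times.

\begin{algorithm}[h]
\caption{Approximate maximum matching via vertex counters.}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a stream of the edges of $G$, and $\eps\in(0,1]$
\Statex \textbf{Output:} a $(1+\eps)$-approximate maximum matching
\medskip
\State $k\gets\lceil 4/\eps\rceil$; \ $H\gets\emptyset$; \ $y_v\gets 0$ for all $v\in V$
\For{$t=1,2,\dots,k^2$}
  \For{each edge $uv$ of the stream}
    \If{$uv\notin H$ and $y_u+y_v<k$}\label{line:test}
      \State add $uv$ to $H$, and increase $y_u$ and $y_v$ by $1$\label{line:store}
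    \EndIf
  \EndFor
  \State $M_t\gets$ a matching $M\subseteq H$ that maximizes $w(M)=\sum_{uv\in M}(k-y_u-y_v)$\label{line:match}
  \State decrease $y_v$ by $1$ for every $v\notin V(M_t)$ with $y_v>0$\label{line:lower}
\EndFor
\State \Return a maximum matching of $H$\label{line:return}
\end{algorithmic}
\end{algorithm}

\section{Correctness}\label{sec:correctness}

From now on, $H$ denotes the final set of stored edges.

\begin{definition}[The multigraph $K$]
Let $K$ be the multigraph on $V$ obtained by adding up $H,M_1,\dots,M_{k^2}$, keeping parallel copies. Its number of edges is $|K|=|H|+\sum_t|M_t|$.
\end{definition}

Every edge of $K$ is a copy of an edge of $H$. We bound $|K|$ from below in terms of $\mu(G)$, and from above in terms of $\mu(H)$.

\begin{lemma}[Lower bound on the number of edges]\label{lem:many}
$(k+1)\,|K|\ge k^3\mu(G)$.
\end{lemma}

\begin{lemma}[Upper bound on the degrees]\label{lem:degree}
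Every vertex has degree at most $k(k+1)$ in $K$.
\end{lemma}

\begin{lemma}[Upper bound on the number of edges]\label{lem:few}
$|K|\le (k+1)^2\mu(H)$.
\end{lemma}

\subsection{Small matchings force many stored edges (Proof of Lemma~\ref{lem:many})}

Let $M^*$ be a maximum matching of $G$. Fix a round $t$, and let $H_t$, $y$, and $w$ be the stored edges, the counters, and the weights at the end of its pass. An edge $uv\in E\setminus H_t$ was rejected in this pass, so it had $y_u+y_v\ge k$ on arrival. Counters do not decrease during a pass, so its weight is at most $0$. Therefore
\[
k|M_t|-y(V(M_t))\;=\;w(M_t)\;\ge\; w(M^*\cap H_t)\;\ge\; w(M^*)\;\ge\; k\mu(G)-y(V),
\]
where the last step uses $y\ge0$. Rearranging gives
\begin{equation}\label{eq:deficit}
y(V\setminus V(M_t))\;\ge\; k\,\bigl(\mu(G)-|M_t|\bigr).
\end{equation}

Now follow the potential $\Phi=\sum_{v\in V}(1+2+\dots+y_v)$ through the execution. It starts at $0$ and is never negative.
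\begin{itemize}
\item Storing an edge $uv$ in Line~\ref{line:store} increases $\Phi$ by $(y_u+1)+(y_v+1)\le k+1$, because $y_u+y_v\le k-1$ at that moment.
\item Line~\ref{line:lower} of round $t$ decreases $\Phi$ by exactly the left-hand side of~\eqref{eq:deficit}.
\end{itemize}
The total increase is at least the total decrease, so
\[
(k+1)|H|\;\ge\;\sum_{t=1}^{k^2}k\,\bigl(\mu(G)-|M_t|\bigr)\;=\;k^3\mu(G)-k\sum_{t}|M_t| .
\]
Hence $(k+1)|K|\ge (k+1)|H|+k\sum_t|M_t|\ge k^3\mu(G)$.\qed

\subsection{Counters control the degrees (Proof of Lemma~\ref{lem:degree})}

Fix a vertex $v$, and suppose that $r$ of the matchings $M_t$ cover it. The counter $y_v$ starts at $0$, is increased exactly $\deg_H(v)$ times, and is decreased at most $k^2-r$ times. By the test in Line~\ref{line:test}, it is increased only when it is below $k$, so it ends at most at $k$. Thus $\deg_H(v)-(k^2-r)\le k$, and so $\deg_K(v)=\deg_H(v)+r\le k^2+k$.\qed

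\subsection{The stored edges contain a large matching (Proof of Lemma~\ref{lem:few})}

Let $U$ be the set given by Theorem~\ref{thm:tb} for $H$. Each edge of $K$ either meets $U$ or lies inside a component of $H-U$. By Lemma~\ref{lem:degree}, at most $(k+1)^2|U|$ edges of $K$ meet $U$. Consider a component $C$ and put $s=\lfloor|C|/2\rfloor$, so that $|C|\le 2s+1$. We claim that at most $(k+1)^2s$ edges of $K$ lie inside $C$.

\paragraph{Case 1: $s\le k$.} The simple graph $H$ has at most $\binom{2s+1}{2}=(2s+1)s$ edges inside $C$, and each of the $k^2$ matchings has at most $s$. The total is at most $(2s+1+k^2)s\le(k+1)^2s$.

\paragraph{Case 2: $s>k$.} By Lemma~\ref{lem:degree}, the number of edges of $K$ inside $C$ is at most
\[
\tfrac12(2s+1)\,k(k+1)=(k+1)(ks+k/2)\le(k+1)^2s .
\]

Summing over $U$ and all components gives $|K|\le(k+1)^2\bigl(|U|+\sum_C\lfloor|C|/2\rfloor\bigr)=(k+1)^2\mu(H)$.\qed

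\section{Pass and Space Complexity, and Approximation Guarantee}\label{sec:complexity}

\paragraph{The approximation guarantee.}
The output has $\mu(H)$ edges. Lemmas~\ref{lem:many} and~\ref{lem:few} give $k^3\mu(G)\le(k+1)^3\mu(H)$. Since $k\ge4/\eps$ and $\eps\le1$,
\[
\Bigl(1+\frac1k\Bigr)^3\le 1+\frac{3\eps}{4}+\frac{3\eps^2}{16}+\frac{\eps^3}{64}\le 1+\eps .
\]
Hence $\mu(G)\le(1+\eps)\mu(H)$.

\paragraph{The pass complexity.}
There are $k^2=\lceil4/\eps\rceil^2$ rounds, with one pass each.

\paragraph{The space complexity.}
The algorithm keeps the counters, the stored edges, and the current matching $M_t$, which is discarded when its round ends. The stored set only grows, and by Lemma~\ref{lem:few} its final size is
\[
|H|\le|K|\le(k+1)^2\mu(G)=O(n/\eps^2).
\]
Lines~\ref{line:match} and~\ref{line:return} can be carried out in $O(n+|H|)$ words, for instance by trying the subsets of $H$ one at a time. This completes the proof of Theorem~\ref{thm:main}.\qed

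\begin{remark}\label{rem:space}
Only endpoints of stored edges can have nonzero counters. If all other vertices are ignored, the space drops to $O(|H|+1)$ words, which is $O(\mu(G)/\eps^2)$ for a graph with at least one edge.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main}, like the main theorem of~\cite{MMSS25}, does not bound the running time. Algorithm~\ref{alg:main} nevertheless runs in polynomial time, within the same space, if Lines~\ref{line:match} and~\ref{line:return} use a linear-space implementation~\cite{Gab18} of Edmonds' weighted matching algorithm~\cite{Edm65}.
\end{remark}

\end{document}
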